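\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\mathrm{e}}
\newcommand{\chain}{\mathfrak{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Mv}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Efficiently sampling independent transversals and list colorings
with linearly bounded degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the vertices of a graph of maximum degree $\Delta$ be partitioned into $n$ blocks of size at
least $t$. Haxell proved that an \textbf{independent transversal} exists if $t\ge2\Delta$. Buys,
Kang and Ozeki proved that the natural Markov chain on these transversals is irreducible if
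$t\ge 2\Delta+1$, and asked when it mixes rapidly. Our main result is the following. Assume that
no vertex has more than $s$ neighbors in one block. If $t\ge(\e+\eps)\Delta$ and
$t\ge C(\eps)s$, then the chain has relaxation time $O(n)$, and the transversals can be counted
approximately in polynomial time. In particular $t\ge C_0\Delta$ suffices for every partition,
where $C_0$ is an absolute constant.

The constant $\e$ is best possible. If $\Delta\ge 3$ and $2\le t\le\e(\Delta-1)$, then already
for $s=1$ the chain can be exponentially slow, and there is no FPRAS unless
$\mathrm{NP}=\mathrm{RP}$. Consequently, list colorings with color degrees at most $\Delta$ have
a computational threshold at list size $(\e+o(1))\Delta$, although such colorings exist from list
size $(1+o(1))\Delta$ on.
\end{abstract}

\section{Introduction and history}\label{sec:intro}

Many combinatorial problems ask for one object from each of several classes, such that no two of
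the chosen objects clash. Let $G$ be a graph whose vertex set is partitioned into
\textbf{blocks} $V_1,\dots,V_n$. An \textbf{independent transversal} is an independent set with
exactly one vertex in each block. Proper colorings, list colorings and the solutions of constraint
problems with two variables per constraint are all of this form. Throughout the paper every block
has at least $t$ vertices, the degrees are at most $\Delta$, and the \textbf{local degree} is at
most $s$. The last condition means that no vertex has more than $s$ neighbors in one block.

A \textbf{swap} replaces the chosen vertex of one block by another vertex of that block, provided
that the new set is independent. The \textbf{swap Markov chain} $\chain$ picks a uniformly random
block, then a uniformly random vertex in it, and swaps this vertex in if it can. For colorings
this is the Metropolis version of the Glauber dynamics. The earlier results that form the
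background of this paper are collected in one statement.

\begin{theorem}\label{th:known}
Let $\Delta\ge2$.
\begin{enumerate}[{\rm (A)}]
\itemsep=0pt
\item If $t\ge2\Delta$, then an independent transversal exists.
\item If $s=o(\Delta)$, then $t\ge(1+o(1))\Delta$ is sufficient for existence.
\item If $t\ge4\Delta$, then there are at least $(t/2)^n$ independent transversals.
\item If $t\ge2\Delta+1$, then $\chain$ is irreducible.
\item If the instance encodes the proper $t$-colorings of a graph of maximum degree $\Delta$, and
$t\ge 2\Delta+1$, then $\chain$ mixes rapidly.
\end{enumerate}
\end{theorem}

\noindent
Part (A) is Haxell's theorem \cite{Hax}, and Szab\'o and Tardos \cite{ST} showed that it is sharp.
Part (B) was proved by Loh and Sudakov \cite{LS}, after Reed and Sudakov \cite{RS} had settled the
case of list colorings. Part (C) is due to Wanless and Wood \cite{WW}, part (D) to Buys, Kang and
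Ozeki \cite{BKO}, and part (E) to Jerrum \cite{J}.

Buys, Kang and Ozeki asked when the chain on independent transversals mixes rapidly, that is,
whether (E) has an analogue in this generality. They also proposed to study partitions of bounded
local degree. Jerrum's argument uses that a vertex always has $t-\Delta$ available colors. Nothing
of this kind holds here: a block may be joined to $t\Delta$ other blocks, and all of its swaps may
be blocked at the same time.

\medskip\noindent
We show that the analogue exists, and we determine its constant for small local degree.

\begin{theorem}\label{th:main}
For every $\eps>0$ there is a $C=C(\eps)$ with the following property. Assume that
\begin{equation}\label{eq:main}
t\ge(\e+\eps)\Delta\qquad\text{and}\qquad t\ge Cs .
\end{equation}
Then $\chain$ is irreducible, and its spectral gap is at least
$\frac1{2n}\bigl(\frac1\e-\frac1{\e+\eps}\bigr)$. Hence from any starting state it is within
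total variation distance $\xi$ of the uniform distribution after
$O_\eps\bigl(n^2\log|V(G)|+n\log\xi^{-1}\bigr)$ steps. Furthermore, there is an FPRAS for the
number of independent transversals of such instances.
\end{theorem}

\noindent
Here $\Delta$, $s$ and $t$ may grow with $n$. We may always take $s=\Delta$, so there is an
absolute constant $C_0$ such that \emph{the conclusions hold for every partition with
$t\ge C_0\Delta$}.

\medskip\noindent
The second result shows that $\e$ cannot be lowered.

\begin{theorem}\label{th:hard}
Fix integers $\Delta\ge3$ and $t\ge2$ with
\begin{equation}\label{eq:hard}
t-1<\frac{\Delta^\Delta}{(\Delta-1)^{\Delta-1}} .
\end{equation}
Consider the instances with degrees at most $\Delta$, local degree $1$ and all blocks of size $t$.
On an infinite family of them the mixing time of $\chain$ is $\exp(\Omega(n))$. Unless
$\mathrm{NP}=\mathrm{RP}$, there is no FPRAS for the number of their independent transversals.
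\end{theorem}

\noindent
The right-hand side of \eqref{eq:hard} exceeds both $\e(\Delta-1)$ and $2\Delta$. Thus for every
$\Delta\ge3$ the condition of (D) and (E) is insufficient for rapid mixing.

\medskip\noindent
One step of the proof echoes the repair idea in the work of Erd\H{o}s, Mezei and Mikl\'os \cite{EMM} on linearly
bounded bipartite and directed degree sequences. There rapid mixing is reduced to one
\textbf{critical lemma}, which repairs the bad entries of an auxiliary matrix by switches. When
the direct switch is blocked, they pass to the entries that block it, and a double count against
the degree bounds shows that a repair is available at that level. Our critical lemma
(Lemma~\ref{th:critical}) repairs a block with too few available vertices in a similar spirit. We
swap its blockers away, and if a blocker cannot move, we first repair the block of that blocker.
Now the recursion has no bounded depth. The double count (Lemma~\ref{th:weight}) shows instead
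that its cost decreases geometrically with the depth, and the result is an inequality between
quadratic forms.

The reduction to the critical lemma uses the Bochner method of Boudou, Caputo, Dai Pra and Posta
\cite{BCDP} in place of canonical paths. Squaring the generator has recently been applied to
colorings, to the hard-core model and to the swap chain on binary matrices; see
\cite{CL,FQW,GJMPPS,Haqi}. Other borrowed ideas are credited where they appear.

\section{Definitions and useful facts}\label{sec:def}

Edges inside a block play no role, so we delete them. We write $x\sim y$ for adjacency, $N(x)$
for the neighborhood of $x$, and $j(x)$ for the index of its block. Give the vertex $x$ the weight
$p(x)=1/|V_{j(x)}|$, and let $p(S)$ be the total weight of a set $S$. Put
$m_i(y)=p(N(y)\cap V_i)$. We call an instance \textbf{$(c,\eta)$-bounded} if
\begin{equation}\label{eq:bounded}
p(N(y))=\sum_i m_i(y)\le c\quad\text{and}\quad m_i(y)\le\eta
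\qquad\text{for all $y$ and $i$.}
\end{equation}
This property survives the deletion of edges or of whole blocks. Condition \eqref{eq:main} implies
it with $c=1/(\e+\eps)$ and $\eta=1/C$. Counting the edges at $V_i$ from both ends gives
\begin{equation}\label{eq:double}
\sum_z p(z)m_i(z)=\sum_{x\in V_i}p(x)\,p(N(x))\le c .
\end{equation}
Until the end of Section~\ref{sec:anal} we fix $0<c<1/\e$ and work with a $(c,\eta)$-bounded
instance, where $\eta$ is sufficiently small in terms of $c$.

\medskip\noindent
For $J\subseteq[n]$ let $\Omega_J$ be the set of independent transversals of the blocks indexed by
$J$. In particular $\Omega_\emptyset=\{\emptyset\}$, and we put $\Omega=\Omega_{[n]}$. We regard
$\sigma\in\Omega_J$ as a set, with element $\sigma_j$ in $V_j$. The neighbors of a vertex in
$\sigma$ are its \textbf{blockers}, and a vertex without blockers is \textbf{available}. For any
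$i\in[n]$ let $A_i(\sigma)$ be the set of available vertices of $V_i$, and put
\[
a_i(\sigma)=p(A_i(\sigma)),\qquad b_i(\sigma)=\max\{1/\e-a_i(\sigma),\,0\}.
\]
We think of $V_i$ as \textbf{bad} when $b_i>0$. If $i\in J$, then $\sigma_i\in A_i(\sigma)$, and
$A_i(\sigma)$ does not depend on $\sigma_i$.

For $j\in J$ and $z\in A_j(\sigma)$ let $\sigma^z=\sigma-\sigma_j+z$. If $z\ne\sigma_j$, then
$\mu=(\sigma,\sigma^z)$ is a \textbf{move} of rate $p(\mu)=p(z)$. Its reverse is a move of the
same rate. Let $\Mv_J$ be the set of moves on $\Omega_J$, and write
$\nabla_\mu h=h(\sigma^z)-h(\sigma)$. Define
\[
L_jh(\sigma)=\sum_{z\in A_j(\sigma)}p(z)\bigl(h(\sigma)-h(\sigma^z)\bigr),
\qquad L=\sum_{j\in J}L_j .
\]
Inner products and norms refer to the counting measure. Then
\begin{equation}\label{eq:parts}
\langle h,Lh'\rangle=\frac12\sum_{\mu\in\Mv_J}p(\mu)\,\nabla_\mu h\,\nabla_\mu h',
\end{equation}
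and we put $\En_J(h)=\langle h,Lh\rangle$.

On $\Omega$ the transition matrix of $\chain$ is $I-L/n$. Each $L_j$ is an orthogonal projection
multiplied by the function $a_j\le1$, which commutes with it. So the transition matrix is
symmetric, with spectrum in $[0,1]$. We use two standard facts \cite[Chapters 7 and 12]{LP}. If
such a chain is irreducible with spectral gap $g$, then it is $\xi$-close to uniform after
$\lceil g^{-1}\ln(|\Omega|/\xi)\rceil$ steps. If a set $S$ has stationary measure at most $1/2$,
and the stationary flow out of $S$ is at most $\Phi$ times this measure, then the mixing time is
at least $1/(4\Phi)$.

\section{The general properties of the swap Markov chain}\label{sec:general}

Let
\[
\theta=\frac12\Bigl(\frac1\e-c\Bigr),\qquad \kappa=\frac\theta6,\qquad
\delta_0=\frac{\kappa^2}{32}.
\]
The next theorem isolates the one property that remains to be checked later.

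\begin{theorem}\label{th:reduce}
Let $\eta$ be sufficiently small, and assume the following.
\begin{enumerate}
\item[$(\mathrm R)$] For all $J\subseteq[n]$, $i\notin J$ and $h:\Omega_J\to\mathbb R$ we have
$\ \sum_{\sigma\in\Omega_J}b_i(\sigma)h(\sigma)^2\le\delta_0\bigl(\|h\|^2+\En_J(h)\bigr)$.
\end{enumerate}
Then $\|Lf\|^2\ge\theta\langle f,Lf\rangle$ for every $f:\Omega\to\mathbb R$. In other words,
every nonzero eigenvalue of $L$ is at least $\theta$.
\end{theorem}

\noindent
Fix $f$. For $y\in A_i(\sigma)$ let $g_y(\sigma)=f(\sigma^y)-f(\sigma)$. Let $d_i(\sigma)$ be
$f(\sigma)$ minus the average of $f(\sigma^y)$ over $y\in A_i(\sigma)$. Then $L_if=a_id_i$. Put
\begin{align*}
E_i&=\langle f,L_if\rangle=\sum_\sigma a_id_i^2=\frac12\sum_\sigma\sum_{y\in A_i}p(y)g_y^2,\\
T_i&=2\sum_\sigma b_ia_id_i^2=\sum_\sigma\sum_{y\in A_i}p(y)\,b_i\,g_y^2 .
\end{align*}
For $i\ne j$ let $k_{ij}(\sigma)$ be the weight of those vertices of $V_i$ whose only blocker is
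$\sigma_j$. Clearly
\begin{equation}\label{eq:k}
k_{ij}\le\eta,\qquad \sum_{j\ne i}k_{ij}\le1,\qquad \sum_{j\ne i}k_{ji}\le p(N(\sigma_i))\le c .
\end{equation}
Finally, define
\begin{align*}
H_{ij}&=\frac14\sum_\sigma\ \sum_{\substack{y\in A_i,\ w\in A_j\\ y\not\sim w}}p(y)p(w)
\bigl(g_y(\sigma^w)-g_y(\sigma)\bigr)^2,\\
R_{ij}&=\sum_\sigma\Bigl(\bigl(\tfrac12+\kappa\bigr)k_{ji}+\kappa k_{ij}\Bigr)a_id_i^2
+\sum_\sigma\sum_{y\in A_i}p(y)\,m_j(y)\Bigl(\kappa+\frac{9b_i}\kappa\Bigr)g_y^2 .
\end{align*}

\begin{lemma}\label{th:two}
If $\eta$ is sufficiently small, then
$\langle L_if,L_jf\rangle\ge\kappa H_{ij}-R_{ij}-R_{ji}$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Fix a transversal $\tau$ of the other $n-2$ blocks, and put $X=A_i(\tau)$, $Z=A_j(\tau)$,
$\alpha=p(X)$ and $\alpha'=p(Z)$. The extensions of $\tau$ form the set
$F=\{(x,z)\in X\times Z: x\not\sim z\}$. It is enough to prove the inequality with every sum over
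$\sigma$ restricted to $F$. Let $S$ and $H$ denote the restricted forms of
$\langle L_if,L_jf\rangle$ and $H_{ij}$.

Expanding $S$ gives the sum of $p(y)p(w)g_yg_w$ over $\sigma\in F$, $y\in A_i$ and $w\in A_j$.
If $y\not\sim w$, then the four transversals $\sigma,\sigma^y,\sigma^w,(\sigma^y)^w$ form a
square. The products of the two differences at its four corners add up to
$(g_y(\sigma^w)-g_y(\sigma))^2$, and all four occur with the same coefficient. Therefore
\begin{equation}\label{eq:square}
S=H+\sum_{\sigma\in F}\ \sum_{\substack{y\in A_i,\ w\in A_j\\ y\sim w}}p(y)p(w)\,g_yg_w .
\end{equation}

\smallskip\noindent\textbf{Case 1}: $\min\{\alpha,\alpha'\}<1/4$. By symmetry assume
$\alpha'<1/4$. Then $9b_j\ge1$ on $F$, so $|g_yg_w|\le\kappa g_y^2+(9b_j/\kappa)g_w^2$. The last
sum in \eqref{eq:square} is thus covered by the second sums in $R_{ij}$ and $R_{ji}$. Since
$H\ge\kappa H$, we are done.

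\smallskip\noindent\textbf{Case 2}: $\alpha,\alpha'\ge1/4$. Write $k(x)=p(N(x)\cap Z)$ and
$k(z)=p(N(z)\cap X)$. At $(x,z)\in F$ we have
\[
k_{ji}=k(x),\qquad k_{ij}=k(z),\qquad a_i=\alpha-k(z),\qquad a_j=\alpha'-k(x).
\]
Let $\eta\le1/20$. Then $a_i,a_j\ge1/5$, and every $x\in X$ and every $z\in Z$ occurs in $F$.
Let $\bar f(x)$ be the average of $f$ over the pairs of $F$ containing $x$, and define $\bar f(z)$
in the same way. Let $f_0$ be the average of $\bar f(x)$ over $X$, and put
\[
u(x)=\bar f(x)-f_0,\qquad v(z)=\bar f(z)-f_0,\qquad W(x,z)=f(x,z)-f_0-u(x)-v(z).
\]
Then $d_i=u+W$ and $d_j=v+W$. On $F$ the function $d_i$ is orthogonal to all functions of $z$,
and $d_j$ is orthogonal to all functions of $x$. Hence $\sum_Fd_id_j=\sum_F(uW+W^2)$ and
$\sum_FuW=-\sum_Fuv$. Since $\sum_Xu=0$, we obtain
\[
\sum_Fd_id_j=\sum_FW^2+\sum_{x\sim z}u(x)v(z),
\]
where the last sum runs over the edges between $X$ and $Z$. Expand $S=\sum_Fa_ia_jd_id_j$ and use
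the orthogonality again:
\begin{equation}\label{eq:expand}
\begin{split}
S={}&\alpha\alpha'\sum_FW^2+\alpha\alpha'\sum_{x\sim z}u(x)v(z)\\
&-\alpha'\sum_Fk(z)d_iW-\alpha\sum_Fk(x)d_jW+\sum_Fk(x)k(z)d_id_j .
\end{split}
\end{equation}
We estimate the last four terms; all implied constants are absolute. For the first of them we use
$|uv|\le(u^2+v^2)/2$. From $u^2\le(1+\sqrt\eta)d_i^2+(1+1/\sqrt\eta)W^2$ and $k(x)\le\eta$ we get
\[
\alpha\alpha'\sum_{x\sim z}u(x)^2
=\sum_F\frac{\alpha\alpha' k(x)}{\alpha'-k(x)}\,u(x)^2
\le\sum_F\Bigl(\bigl(1+O(\sqrt\eta)\bigr)k(x)a_id_i^2+O(\sqrt\eta)W^2\Bigr),
\]
and the symmetric bound holds for $v$. Next,
\begin{align*}
k(z)|d_iW|&\le\tfrac12k(z)\bigl(\sqrt\eta\,d_i^2+W^2/\sqrt\eta\bigr)
\le O(\sqrt\eta)\bigl(k(z)a_id_i^2+W^2\bigr),\\
k(x)k(z)|d_id_j|&\le O(\eta)\bigl(k(x)a_id_i^2+k(z)a_jd_j^2\bigr),
\end{align*}
and $k(x)|d_jW|$ is bounded symmetrically. Altogether $W^2$ appears in \eqref{eq:expand} with
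coefficient at least $1/16-O(\sqrt\eta)\ge0$. So for small $\eta$
\begin{equation}\label{eq:sharp}
S\ge-\sum_F\Bigl(\bigl(\tfrac12+\kappa\bigr)k_{ji}+\kappa k_{ij}\Bigr)a_id_i^2
-\sum_F\Bigl(\bigl(\tfrac12+\kappa\bigr)k_{ij}+\kappa k_{ji}\Bigr)a_jd_j^2 .
\end{equation}
Add $\kappa$ times \eqref{eq:square} to $1-\kappa$ times \eqref{eq:sharp}, and use
$\kappa|g_yg_w|\le\kappa g_y^2+\kappa g_w^2$. This gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reduce}]
Put $H_i=\sum_{j\ne i}H_{ij}$. Since $a_i\ge1/\e-b_i$, we have
$\|L_if\|^2\ge E_i/\e-T_i/2$. By \eqref{eq:bounded} and \eqref{eq:k},
\[
2\sum_{j\ne i}R_{ij}\le\bigl((1+2\kappa)c+2\kappa+4c\kappa\bigr)E_i+\frac{18c}\kappa T_i
\le(c+5\kappa)E_i+\frac7\kappa T_i .
\]
Summing Lemma~\ref{th:two} over all ordered pairs $i\ne j$ yields
\begin{equation}\label{eq:bochner}
\|Lf\|^2\ge\sum_i\Bigl((2\theta-5\kappa)E_i+\kappa H_i-\frac8\kappa T_i\Bigr).
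\end{equation}

It remains to bound $T_i$. Let $J=[n]\setminus\{i\}$. For $x,y\in V_i$ and $\tau\in\Omega_J$ put
$h_{xy}(\tau)=f(\tau+y)-f(\tau+x)$ if both $x$ and $y$ are available, and $h_{xy}(\tau)=0$
otherwise. Then
\[
T_i=\sum_{x,y}p(y)\sum_\tau b_i(\tau)h_{xy}(\tau)^2,\qquad
\sum_{x,y}p(y)\|h_{xy}\|^2=2E_i .
\]
Consider $\sum_{x,y}p(y)\En_J(h_{xy})$. The moves along which $x$ and $y$ stay available
contribute exactly $2H_i$. A move that destroys the availability of $x$ or $y$ inserts a vertex of
$N(x)\cup N(y)$, so from any state such moves have total rate at most $2c$. Together with their
reverses they contribute at most $2c\cdot2E_i$. Hence (R) gives $T_i\le4\delta_0(E_i+H_i)$, that
is, $(8/\kappa)T_i\le\kappa(E_i+H_i)$. Now \eqref{eq:bochner} becomes
$\|Lf\|^2\ge(2\theta-6\kappa)\sum_iE_i=\theta\langle f,Lf\rangle$.
\end{proof}

\section{The construction of the potential and of the repair costs}\label{sec:construct}

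We need two auxiliary structures. The potential measures how heavily a block is blocked. The cost
of a move measures how much the move takes part in the repair of that block.

The potential is suggested by the following picture, which is not used in the proof. The blockers
of a vertex arrive at total rate at most $c$. If no block is bad, then each of them leaves at rate
about $1/\e$ or more. So their number should be dominated by a Poisson variable with mean $\e c$,
and the vertex should be available with probability at least $\e^{-\e c}>1/\e$. Heuristics of this
type underlie the local uniformity method of Dyer and Frieze \cite{DF}.

Let $\beta=\e c<1$. Put $D_0=0$ and
\[
D_k=\e^{1-\beta}\sum_{r\ge0}\beta^r\frac{(k-1)!}{(k+r)!}\qquad(k\ge1).
\]
Up to scaling, this is the solution of the Stein--Chen equation \cite{Chen} for the event that a
Poisson variable is zero. Comparing the series term by term, we see that $D_1\ge D_2\ge\dots>0$,
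that $cD_1=1-\e^{-\beta}$, and that
\begin{equation}\label{eq:stein}
\frac k\e D_k-cD_{k+1}=\e^{-\beta}-\mathbf 1_{k=0}\qquad(k\ge0).
\end{equation}
Put
\[
\gamma=\tfrac12\bigl(\e^{-\beta}-\e^{-1}\bigr)>0,\qquad D=D_1+\gamma .
\]
Then $cD=1-\e^{-\beta}+c\gamma<1$, so we can fix a number $\rho$ with $D<\rho<1/c$. All these
constants depend only on $c$.

Let $\psi(0)=0$ and $\psi(k)=\psi(k-1)+D_k+\gamma$. For $i\notin J$ and $\sigma\in\Omega_J$ define
the \textbf{potential} and the \textbf{load} of $V_i$ by
\[
\Psi_i(\sigma)=\sum_{x\in V_i}p(x)\,\psi\bigl(|N(x)\cap\sigma|\bigr),\qquad
\Lambda_i(\sigma)=\sum_{x\in V_i}p(x)\,|N(x)\cap\sigma|=\sum_{w\in\sigma}m_i(w).
\]

\begin{lemma}\label{th:drift}
At every $\sigma\in\Omega_J$,
\[
L\Psi_i\ \ge\ \e^{-\beta}-a_i-c\gamma+\Bigl(\frac\gamma\e-D\eta\Bigr)\Lambda_i
-D\sum_{w\in\sigma}m_i(w)\,b_{j(w)} .
\]
\end{lemma}

\begin{proof}
Let $x\in V_i$ have $k$ blockers. A move changes this number by at most one. The moves that
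increase it have total rate at most $p(N(x))\le c$. It decreases when a blocker $w$ is replaced by
a vertex of $A_{j(w)}\setminus N(x)$. For a given $w$ this has rate at least
$a_{j(w)}-\eta\ge1/\e-b_{j(w)}-\eta$. So the contribution of $x$ to $L\Psi_i$ is at least $p(x)$
times
\[
(D_k+\gamma)\frac k\e-c(D_{k+1}+\gamma)-D\sum_{w\in N(x)\cap\sigma}\bigl(b_{j(w)}+\eta\bigr).
\]
Apply \eqref{eq:stein} and sum over $x$. The vertices with $k=0$ have total weight $a_i$.
\end{proof}

\noindent
Now let $i\notin J$, and let $\mu=(\sigma,\sigma')\in\Mv_J$ replace $y$ by $z$. Put
$m_i(\mu)=m_i(y)+m_i(z)$. For $w\in\sigma\cap\sigma'$ the pair $\mu-w=(\sigma-w,\sigma'-w)$ is a
move on $\Omega_{J\setminus\{j(w)\}}$. We define the \textbf{repair cost} by recursion on $|J|$:
\begin{equation}\label{eq:cost}
\omega_i(\mu)=m_i(\mu)+\rho\sum_{w\in\sigma\cap\sigma'}m_i(w)\,\omega_{j(w)}(\mu-w).
\end{equation}
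The first term records the direct effect of $\mu$ on $V_i$. The second records its effect on the
blocks of the blockers.

\begin{lemma}\label{th:weight}
Every repair cost is at most $\omega^*=2\eta/(1-\rho c)$.
\end{lemma}

\begin{proof}
Unfolding \eqref{eq:cost}, we obtain $m_i(\mu)\le2\eta$ plus, for each $k\ge1$, the term
\[
\rho^k\sum_{w_1,\dots,w_k}m_i(w_1)\,m_{j(w_1)}(w_2)\cdots m_{j(w_{k-1})}(w_k)\,m_{j(w_k)}(\mu),
\]
where $w_1,\dots,w_k$ are distinct elements of $\sigma\cap\sigma'$. Bound $m_i(w_1)$ by $\eta$,
and then sum over $w_1,w_2,\dots,w_k$ in this order. A transversal has only one vertex in each
block. So by \eqref{eq:bounded} each summation gives a factor at most $c$, except the last, which
gives at most $2c$. The term is therefore at most $2\eta(\rho c)^k$.
\end{proof}

\section{The analysis of the blocked swaps}\label{sec:anal}

We come to the critical lemma. Deriving such an inequality from a drift condition is a known
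technique \cite{BBCG}, and the induction on the set of blocks resembles the counting argument of
\cite{WW}. The point is that the repair costs allow the induction to close without loss. Put
\[
M=\frac{3D\rho}\gamma,\qquad \delta=\frac{2DM\eta\,\omega^*}{(\rho-D)\gamma^2}.
\]
Note that $M$ depends only on $c$, while $\omega^*$ and $\delta$ tend to zero with $\eta$.

\begin{lemma}\label{th:critical}
Let $\eta$ be so small that
\begin{equation}\label{eq:small}
D(\eta+\delta+2cM\omega^*)\le\gamma/4 .
\end{equation}
Then for all $J\subseteq[n]$, $i\notin J$ and $h:\Omega_J\to\mathbb R$,
\begin{equation}\label{eq:critical}
\sum_{\sigma\in\Omega_J}b_i(\sigma)h(\sigma)^2\le\delta\|h\|^2
+M\sum_{\mu\in\Mv_J}p(\mu)\,\omega_i(\mu)\,(\nabla_\mu h)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|J|$. If $J=\emptyset$, then $a_i=1$ and $b_i=0$. Let $J\ne\emptyset$, and
let $\varphi:\Omega_J\to\mathbb R$ be arbitrary for the moment. We will multiply
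Lemma~\ref{th:drift} by $\varphi^2$ and sum over $\Omega_J$.

\smallskip\noindent\textbf{Step 1}: the direct repairs. For a move $\mu=(\sigma,\sigma')$ we have
$|\nabla_\mu\Psi_i|\le Dm_i(\mu)$ and
\[
|\nabla_\mu(\varphi^2)|\le\frac\gamma{10D}\bigl(\varphi(\sigma)^2+\varphi(\sigma')^2\bigr)
+\frac{5D}\gamma(\nabla_\mu\varphi)^2 .
\]
Each block moves at total rate at most $1$. Together with \eqref{eq:double}, this shows that the
sum of $p(\mu)m_i(\mu)$ over the moves starting at $\sigma$ is at most $\Lambda_i(\sigma)+c$.
By \eqref{eq:parts} and the symmetry of the moves,
\begin{equation}\label{eq:step1}
\langle\varphi^2,L\Psi_i\rangle\le\frac\gamma{10}\sum_\sigma(\Lambda_i+c)\varphi^2
+\frac{5D^2}{2\gamma}\sum_\mu p(\mu)\,m_i(\mu)(\nabla_\mu\varphi)^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2}: the blockers that lie in bad blocks. Let $w$ be a vertex with
$j(w)\in J$. For $\tau\in\Omega_{J\setminus\{j(w)\}}$ put $\varphi_w(\tau)=\varphi(\tau+w)$ if $w$
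is available, and $\varphi_w(\tau)=0$ otherwise. Since $b_{j(w)}$ does not depend on the choice
made in $V_{j(w)}$,
\[
\sum_\sigma\varphi(\sigma)^2\sum_{w\in\sigma}m_i(w)b_{j(w)}(\sigma)
=\sum_wm_i(w)\sum_\tau b_{j(w)}(\tau)\varphi_w(\tau)^2 .
\]
Apply the induction hypothesis to each inner sum. Two kinds of moves contribute to the right-hand
side of \eqref{eq:critical}.

Suppose first that $w$ is available at exactly one end of the move. Starting from that end, the
move inserts a neighbor of $w$, and such moves have total rate at most $c$. Counting both
directions, the moves of this kind contribute at most $2cM\omega^*\|\varphi_w\|^2$.

The moves with $w$ available at both ends are precisely the moves $\mu-w$, where $\mu\in\Mv_J$
keeps $w$. They have the same rate as $\mu$, and
$\nabla_{\mu-w}\varphi_w=\nabla_\mu\varphi$. We sum them over $w$ by means of \eqref{eq:cost}.
As $\sum_wm_i(w)\|\varphi_w\|^2=\sum_\sigma\Lambda_i\varphi^2$, we obtain
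\begin{equation}\label{eq:step2}
\begin{split}
\sum_\sigma\varphi^2\sum_{w\in\sigma}m_i(w)b_{j(w)}
\le{}&(\delta+2cM\omega^*)\sum_\sigma\Lambda_i\varphi^2\\
&+\frac M\rho\sum_\mu p(\mu)\bigl(\omega_i(\mu)-m_i(\mu)\bigr)(\nabla_\mu\varphi)^2 .
\end{split}
\end{equation}

\smallskip\noindent\textbf{Step 3}: combining the estimates. We have $5D^2/(2\gamma)\le DM/\rho$.
So Lemma~\ref{th:drift}, \eqref{eq:step1} and \eqref{eq:step2} give
\[
\sum_\sigma\Bigl(\e^{-\beta}-\frac{11}{10}c\gamma-a_i+\zeta\Lambda_i\Bigr)\varphi^2
\le\frac{DM}\rho\sum_\mu p(\mu)\,\omega_i(\mu)(\nabla_\mu\varphi)^2,
\]
where $\zeta=\gamma/\e-\gamma/10-D(\eta+\delta+2cM\omega^*)$. By \eqref{eq:small} we have
$\zeta\ge0$. Also $\e^{-\beta}=1/\e+2\gamma$ and $11c/10<1$. Therefore
\begin{equation}\label{eq:step3}
\sum_\sigma\Bigl(\frac1\e+\gamma-a_i\Bigr)\varphi^2
\le\frac{DM}\rho\sum_\mu p(\mu)\,\omega_i(\mu)(\nabla_\mu\varphi)^2 .
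\end{equation}

\smallskip\noindent\textbf{Step 4}: restricting to the states where $V_i$ is nearly bad. Let
$\chi(\sigma)$ be $1$ if $a_i\le1/\e$, let it be $0$ if $a_i\ge1/\e+\gamma$, and let it be linear
in $a_i$ in between. Choose $\varphi=\chi h$. The left-hand side of \eqref{eq:step3} is then at
least $\sum_\sigma b_ih^2$. For $\mu=(\sigma,\sigma')$ we have
$\nabla_\mu\varphi=\chi(\sigma')\nabla_\mu h+h(\sigma)\nabla_\mu\chi$, and so
\[
(\nabla_\mu\varphi)^2\le\frac\rho D(\nabla_\mu h)^2
+\frac\rho{\rho-D}\,h(\sigma)^2(\nabla_\mu\chi)^2 .
\]
A move that replaces $y$ by $z$ frees at most those vertices of $V_i$ whose only blocker is $y$.
It blocks new vertices of weight at most $m_i(z)$. Hence $|\nabla_\mu a_i|\le\eta$. Moreover, by
\eqref{eq:double}, the sum of $p(\mu)|\nabla_\mu a_i|$ over the moves starting at $\sigma$ is at
most $1+c\le2$. So the sum of $p(\mu)(\nabla_\mu\chi)^2$ over these moves is at most
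$2\eta/\gamma^2$. By Lemma~\ref{th:weight}, the right-hand side of \eqref{eq:step3} is at most
\[
M\sum_\mu p(\mu)\,\omega_i(\mu)(\nabla_\mu h)^2
+\frac{DM}{\rho-D}\cdot\omega^*\cdot\frac{2\eta}{\gamma^2}\,\|h\|^2 .
\]
The coefficient of $\|h\|^2$ is $\delta$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $c=1/(\e+\eps)$. Choose $\eta<\theta/4$ so small that Theorem~\ref{th:reduce} applies,
\eqref{eq:small} holds, and $\max\{\delta,2M\omega^*\}\le\delta_0$. Let $C=1/\eta$. By
Lemmas~\ref{th:weight} and~\ref{th:critical}, every $(c,\eta)$-bounded instance satisfies (R). So
for all such instances the nonzero eigenvalues of $L$ are at least $\theta$.

Apply (R) with $h\equiv1$. If $\Omega_J\ne\emptyset$ and $i\notin J$, then the average of $a_i$
over $\Omega_J$ is at least $1/\e-\delta_0\ge1/4$. Furthermore,
\begin{equation}\label{eq:ratio}
|\Omega_{J\cup\{i\}}|=|V_i|\sum_{\sigma\in\Omega_J}a_i(\sigma).
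\end{equation}
By induction, all the sets $\Omega_J$ are nonempty.

We prove irreducibility by induction on the number of edges, using only \eqref{eq:bounded}. It is
clear if there are no edges. Let $xy$ be an edge, and note that $p(x),p(y)\le\eta$ by
\eqref{eq:bounded}. Suppose that the chain of $G$ is reducible, and let $S$ be a smallest
component. Then $S$ contains at most half of the independent transversals of $G-xy$. The chain of
$G-xy$ is irreducible, so in that instance
$\langle\mathbf 1_S,L\mathbf 1_S\rangle\ge\theta|S|/2$. On the other hand, each of its moves that
leaves $S$ must insert $x$ or $y$. This gives
$\langle\mathbf 1_S,L\mathbf 1_S\rangle\le2\eta|S|$, a contradiction. Thus $\chain$ is irreducible
with spectral gap at least $\theta/n$. The bound on the mixing time follows from
$|\Omega|\le|V(G)|^n$.

For the FPRAS we add the blocks one at a time, as in the standard reduction \cite{JVV}. By
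\eqref{eq:ratio}, the ratio $|\Omega_{[k+1]}|/|\Omega_{[k]}|$ is $|V_{k+1}|$ times the mean of
$a_{k+1}$ on $\Omega_{[k]}$. This function takes values in $[0,1]$ and has mean at least $1/4$. So
polynomially many samples from the chain on $\Omega_{[k]}$ estimate the ratio within a factor
$1\pm\xi/(2n)$ with high probability. Each sample extends to $V_{k+1}$ with probability at least
$1/5$, which provides a starting state for the next stage. The product of the estimates
approximates $|\Omega|$ within a factor $1\pm\xi$.
\end{proof}

\section{The analysis below the threshold}\label{sec:below}

Fix $\Delta$ and $t$ as in Theorem~\ref{th:hard}. We build a block that almost always chooses one
prescribed vertex. Recursive constructions of forced blocks are familiar from extremal questions
on transversals \cite{GKTW,ST}, and the critical value in \eqref{eq:hard} is the one found by
Shearer \cite{Sh} for the local lemma.

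We define instances $\mathcal T_k$, each with a \textbf{special} vertex. The instance
$\mathcal T_0$ is a single block of size $t$, one vertex of which is special. For
$\mathcal T_{k+1}$ take a new block of size $t$, and declare one of its vertices special. For each
of the other $t-1$ vertices take $\Delta$ new copies of $\mathcal T_k$, and join the vertex to the
special vertices of these copies.

Let $P_k$ and $Q_k$ count the independent transversals of $\mathcal T_k$ that contain,
respectively avoid, its special vertex. Put $x_k=Q_k/P_k$.

\begin{lemma}\label{th:force}
We have $x_k>0$ for all $k$, and $x_k\to0$.
\end{lemma}

\begin{proof}
We have $x_0=t-1$. With $r=(t-1)\Delta$,
\[
P_{k+1}=(P_k+Q_k)^r,\qquad Q_{k+1}=(t-1)\,Q_k^\Delta\,(P_k+Q_k)^{r-\Delta}.
\]
Hence $x_{k+1}=(t-1)\bigl(x_k/(1+x_k)\bigr)^\Delta>0$. On the positive reals the function
$x^{\Delta-1}/(1+x)^\Delta$ is largest at $x=\Delta-1$. Therefore
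\[
\frac{x_{k+1}}{x_k}\le(t-1)\frac{(\Delta-1)^{\Delta-1}}{\Delta^\Delta},
\]
and by \eqref{eq:hard} the right-hand side is a constant smaller than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Fix $k$ such that $\lambda=1/x_k\ge8^{50}$. Given a cubic graph $\Gamma$, take a copy of
$\mathcal T_k$ for each of its vertices, and join the special vertices of the copies according to
the edges of $\Gamma$. The resulting instance $G_\Gamma$ has degrees at most $\Delta$, and at most
one edge runs between any two blocks. It has $n=\Theta(|V(\Gamma)|)$ blocks, all of size $t$.

In an independent transversal of $G_\Gamma$, the copies that use their special vertex form an
independent set $I$ of $\Gamma$. Each such set arises from exactly
$Q_k^{|V(\Gamma)|}\lambda^{|I|}$ transversals. So the total number of transversals is
$Q_k^{|V(\Gamma)|}Z_\Gamma(\lambda)$, where $Z_\Gamma(\lambda)=\sum_I\lambda^{|I|}$. Sly and Sun
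\cite{SS} proved that for any fixed $\lambda>4$ there is no FPRAS for $Z_\Gamma(\lambda)$ on cubic
graphs unless $\mathrm{NP}=\mathrm{RP}$. This proves the second statement.

For the first statement let $\Gamma$ be a cubic bipartite graph with classes of size $m$, whose
second largest eigenvalue is at most $2\sqrt2$. Such graphs exist for infinitely many $m$
\cite{MSS}. Suppose that an independent set has $\ell>0$ vertices in each class. The expander
mixing lemma gives $3\ell^2/m\le2\sqrt2\,\ell(1-\ell/m)$, whence $2\ell\le0.98m$.

Split the transversals into $\Omega_+$, $\Omega_-$ and $\Omega_0$, according as $I$ has more
vertices in the first class, more in the second, or equally many in both. Taking $I$ to be a whole
class shows that $|\Omega_\pm|\ge Q_k^{2m}\lambda^m$. On the other hand,
\[
|\Omega_0|\le Q_k^{2m}4^m\lambda^{0.98m}\le2^{-m}|\Omega_\pm| .
\]
A swap changes $I$ by at most one vertex, so $\Omega_+$ and $\Omega_-$ can be left only through
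$\Omega_0$. One of these two sets has measure at most $1/2$, and the stationary flow out of it is
at most $2^{-m}$ times its measure. So the mixing time is at least $2^{m-2}$.
\end{proof}

\section{List colorings with bounded color degrees}\label{sec:list}

Suppose that every vertex $v$ of a graph has a list of colors. The \textbf{color degree} of $v$
and a color on its list is the number of neighbors of $v$ whose list contains that color. The
ordinary degrees may be much larger than the color degrees.

\begin{corollary}\label{th:list}
For every $\eps>0$ there is a $\Delta_0$ such that the following holds for all
$\Delta\ge\Delta_0$ and for list assignments with color degrees at most $\Delta$.
\begin{enumerate}[{\rm (i)}]
\itemsep=0pt
\item If all lists have at least $(\e+\eps)\Delta$ colors, then the Glauber dynamics on the proper
list colorings of an $n$-vertex graph has relaxation time $O_\eps(n)$, and there is an FPRAS for
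their number.
\item For lists of any fixed size $t$ with $2\le t\le(\e-\eps)\Delta$, the Glauber dynamics can be
exponentially slow, and there is no FPRAS unless $\mathrm{NP}=\mathrm{RP}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take the lists as blocks, and join the two occurrences of a color at adjacent vertices. This
instance has degrees at most $\Delta$ and local degree at most $1$. For large $\Delta$ it
satisfies \eqref{eq:main}, which gives (i).

For (ii), note that \eqref{eq:hard} holds for large $\Delta$. Regard the connected components of
$G_\Gamma$ as colors and its blocks as vertices, and join two blocks if an edge runs between them.
No block meets a component twice, and two joined blocks share only the color of the edge between
them. So $G_\Gamma$ is a list coloring instance with color degrees at most $\Delta$.
\end{proof}

\noindent
The proof of (i) applies unchanged to correspondence colorings, which are exactly the instances of
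local degree at most $1$.

\section{Comparing the results}\label{sec:compare}

For local degree $o(\Delta)$ the three basic questions now have the following answers. Independent
transversals exist from $t=(1+o(1))\Delta$ on, the swaps connect them from $t=2\Delta+1$ on at the
latest, and sampling by swaps becomes efficient at $t=(\e+o(1))\Delta$. For
$2\Delta+1\le t\le\e(\Delta-1)$ the chain is always irreducible, but it need not be rapidly mixing.

For ordinary colorings, Theorem~\ref{th:known}(E) and its improvements, such as \cite{Vig}, give
better constants than ours. They bound the number of neighbors of a vertex, which is a much
stronger assumption than a bound on the color degrees. Corollary~\ref{th:list}(ii) shows that
their constants cannot be retained under the weaker assumption.

The counting and sampling local lemma of Liu, Wang, Yin, Zhang and Zhou \cite{LWYZZ} treats
constraints on any number of variables, which we do not. It requires the violation probability
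times the square of the dependency degree to be at most a constant. Suppose that two blocks are
joined by at most one edge and that all degrees are $\Delta$. Then the violation probability is
$t^{-2}$ and the dependency degree is about $2t\Delta$. The product is of order $\Delta^2$ for
every $t$, so that result does not apply, while Theorem~\ref{th:main} does.

Two points are left open. When the local degree is comparable to $\Delta$, we know only that the
best constant lies between $\e$ and $C_0$, and we have not tried to optimize $C_0$. Also, our bound
on the mixing time comes from the spectral gap alone, and we expect that $O(n\log n)$ steps
suffice for fixed $\Delta$ and $t$.

\begin{thebibliography}{99}
\itemsep=0pt

\bibitem{BBCG} D. Bakry, F. Barthe, P. Cattiaux, A. Guillin, A simple proof of the Poincar\'e
inequality for a large class of probability measures, \emph{Electron. Commun. Probab.} 13 (2008).

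\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta, Spectral gap estimates for
interacting particle systems via a Bochner-type identity, \emph{J. Funct. Anal.} 232 (2006).

\bibitem{BKO} P. Buys, R. J. Kang, K. Ozeki, Reconfiguration of independent transversals,
arXiv:2407.04367.

\bibitem{Chen} L. H. Y. Chen, Poisson approximation for dependent trials, \emph{Ann. Probab.} 3
(1975).

\bibitem{CL} X. Chen, K. Liu, A spectral local-to-global principle for spin systems on graphs with
girth at least five, arXiv:2608.25491.

\bibitem{DF} M. Dyer, A. Frieze, Randomly coloring graphs with lower bounds on girth and maximum
degree, \emph{Random Structures Algorithms} 23 (2003).

\bibitem{EMM} P. L. Erd\H{o}s, T. R. Mezei, I. Mikl\'os, Efficiently sampling the realizations of
irregular, but linearly bounded bipartite and directed degree sequences, arXiv preprint, December
2017.

\bibitem{FQW} W. Fu, Q. Qin, G. Wang, Spectral gap for the binary fixed-margin swap chain,
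arXiv:2606.22636.

\bibitem{GJMPPS} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, L. Schiller, A simple
proof of rapid mixing on random regular graphs beyond uniqueness, arXiv:2606.27545.

\bibitem{GKTW} C. Groenland, T. Kaiser, O. Treffers, M. Wales, Graphs of low average degree without
independent transversals, \emph{J. Graph Theory} 102 (2023).

\bibitem{Haqi} A. Haqi, Sampling line-graph colorings with constant extra colors,
arXiv:2609.27440.

\bibitem{Hax} P. E. Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} 10
(2001).

\bibitem{J} M. Jerrum, A very simple algorithm for estimating the number of $k$-colorings of a
low-degree graph, \emph{Random Structures Algorithms} 7 (1995).

\bibitem{JVV} M. Jerrum, L. Valiant, V. Vazirani, Random generation of combinatorial structures
from a uniform distribution, \emph{Theoret. Comput. Sci.} 43 (1986).

\bibitem{LP} D. A. Levin, Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed., AMS, 2017.

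\bibitem{LWYZZ} H. Liu, C. Wang, Y. Yin, Y. Zhang, C. Zhou, A counting and sampling Lov\'asz local
lemma, arXiv:2608.08616.

\bibitem{LS} P.-S. Loh, B. Sudakov, Independent transversals in locally sparse graphs,
\emph{J. Combin. Theory Ser. B} 97 (2007).

\bibitem{MSS} A. Marcus, D. Spielman, N. Srivastava, Interlacing families I: Bipartite Ramanujan
graphs of all degrees, \emph{Ann. of Math.} 182 (2015).

\bibitem{RS} B. Reed, B. Sudakov, Asymptotically the list colouring constants are 1,
\emph{J. Combin. Theory Ser. B} 86 (2002).

\bibitem{Sh} J. B. Shearer, On a problem of Spencer, \emph{Combinatorica} 5 (1985).

\bibitem{SS} A. Sly, N. Sun, Counting in two-spin models on $d$-regular graphs,
\emph{Ann. Probab.} 42 (2014).

\bibitem{ST} T. Szab\'o, G. Tardos, Extremal problems for transversals in graphs with bounded
degree, \emph{Combinatorica} 26 (2006).

\bibitem{Vig} E. Vigoda, Improved bounds for sampling colorings, \emph{J. Math. Phys.} 41 (2000).

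\bibitem{WW} I. M. Wanless, D. R. Wood, A general framework for hypergraph coloring,
\emph{SIAM J. Discrete Math.} 36 (2022).

\end{thebibliography}
\end{document}
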